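\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{reptheorem}[1]
  {\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}
  {\end{rep@theorem}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sbs}{\subseteq}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Lip}[1]{\mathrm{Lip}_0(#1)}
\newcommand{\LF}[1]{\mathrm{LF}(#1)}

\begin{document}

\title[Lengths of Curves in Lipschitz Free Spaces]{Lengths of Curves and the Radon-Nikod\'ym Property of Lipschitz Free Spaces}
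\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Gartland's theorem that Lipschitz free spaces over $n$-discrete metric spaces have the Radon-Nikod\'ym property. The proof compares the lengths of a curve in three seminorms, and it applies to all complete discrete spaces. The same seminorms give the local-to-global theorems for the Radon-Nikod\'ym, Schur, and approximation properties.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Lebesgue's theorem says that a Lipschitz curve in a finite-dimensional space has a derivative almost everywhere. The Banach spaces in which this remains true are said to have the \emph{Radon-Nikod\'ym property} (RNP). Differentiation prevents many metric spaces from biLipschitz embedding into such spaces, but it detects nothing at an isolated point. This led Gartland \cite{G} to ask whether all complete discrete metric spaces admit such an embedding.

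The natural target is the Lipschitz free space. Given a metric space $(X,d)$ with basepoint $0$, write $\Lip{X}$ for the real Lipschitz functions on $X$ that vanish at $0$, normed by the Lipschitz constant. The \emph{Lipschitz free space} $\LF{X}$ is the closed span in $\Lip{X}^*$ of the point evaluations $\delta_x$, which form an isometric copy of $X$. Kalton showed that $\LF{X}$ has the RNP when the nonzero distances in $X$ are bounded away from zero (\cite[Proposition 4.4]{K}). The main theorem of \cite{G} extends this to the following hierarchy. We write $B_r(p)$ for the closed ball of radius $r$ about $p$.

\begin{definition}
The $0$-discrete metric spaces are the finite ones. For $n \geq 1$, a metric space is $\boldsymbol{n}$\textbf{-discrete} if, for some $r>0$, all of its closed balls of radius $r$ are $(n-1)$-discrete.
\end{definition}

\begin{reptheorem}{thm:RNP}
If $X$ is complete and discrete, and in particular if $X$ is $n$-discrete for some $n$, then $\LF{X}$ has the RNP.
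\end{reptheorem}

Our purpose is to give a simple proof of this theorem. At no extra cost, we prove it in a local-to-global form.

\begin{definition}
An \textbf{ideal} on $X$ is a nonempty family $\I$ of closed subsets that is stable under finite unions and under passing to closed subsets. We call $X$ \textbf{locally-}$\boldsymbol{\I}$ if each point is the center of a closed ball of positive radius that belongs to $\I$.
\end{definition}

\begin{reptheorem}{thm:local}
Suppose $X$ is complete and locally-$\I$, and $\LF{A}$ has the RNP for each $A \in \I$. Then $\LF{X}$ has the RNP.
\end{reptheorem}

The other two theorems of \cite{G} follow from the same tools. They concern the \emph{Schur property} (weakly null sequences converge in norm) and the \emph{approximation property}, or AP (on each compact set, the identity is a uniform limit of bounded finite rank operators).

\begin{reptheorem}{thm:Schur}
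Suppose $X$ is complete and locally-$\I$, and $\LF{A}$ has the Schur property for each $A \in \I$. Then $\LF{X}$ has the Schur property.
\end{reptheorem}

\begin{reptheorem}{thm:AP}
Suppose $X$ is complete and locally-$\I$, and each $A \in \I$ lies in a closed set $B \sbs X$ for which $\LF{B}$ has the AP. Then $\LF{X}$ has the AP.
\end{reptheorem}

Here is the idea. We put an equivalent norm $\|\cdot\|_w$ on $\LF{X}$ such that, for every finite $F \sbs X$,
\[
\|v\|_{a_F} + \|v\|_{b_F} \leq \|v\|_w,
\]
where the first seminorm measures the part of $v$ near $F$ and the second the part away from $F$. The $\|\cdot\|_w$-length of a Lipschitz curve is nearly attained by an inscribed polygon. For large $F$, the first seminorm accounts for nearly all the length of that polygon, so the curve must be short in the second. We can therefore cut off the part of the curve away from $F$, with an error of small length. After finitely many cuts at smaller and smaller scales, a complete discrete space is reduced to a finite set, and Lebesgue's theorem applies.

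The whole proof of Theorem \ref{thm:RNP} is in Sections \ref{sec:cutoff}, \ref{ss:proof}, and \ref{ss:lemmas}.

\subsection{Related Work}
The statements in this article are known, and our contribution is the proof. In \cite[Section 6]{G}, the $n$-discrete case is obtained from a chain of semi-embeddings that ends in a separable dual space. Aliaga, Gartland, Petitjean, and Proch\'azka later showed that, for complete $X$, the RNP of $\LF{X}$ is determined by the compact subsets of $X$ (\cite[Section 4]{AGPP}; see \cite{A} for a recent exposition). This contains Theorems \ref{thm:local} and \ref{thm:RNP}, and it is the simplest earlier route to them that we know. It passes to the martingale characterization of the RNP, establishes a ``mean Kalton property'', and upgrades that to ``mean-tightness''. Those steps adapt to Bochner spaces the compact reduction method of Aliaga, No\^us, Petitjean, and Proch\'azka \cite{ANPP}, whose results also contain Theorems \ref{thm:Schur} and \ref{thm:AP}. The core of \cite{ANPP} is a gliding hump construction descended from \cite[Lemma 4.5]{K}, which is carried out once for bounded spaces and again to remove boundedness.

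The inequality above, applied to lengths, replaces the semi-embeddings, the martingales, and the gliding hump. Also, because the weight $w$ grows linearly, unbounded spaces need no separate treatment. In particular we do not use Kalton's decomposition \cite[Proposition 4.3]{K}. No generality is lost: Section \ref{ss:compact} recovers the compact determination theorem of \cite{AGPP} in one more paragraph.

Several ingredients are borrowed. Multiplication by cutoff functions around finite sets is used in both \cite{G} and \cite{ANPP}. The iteration in Theorem \ref{thm:localize} follows the proof of tightness in \cite[Section 3]{ANPP}, including its use of Kuratowski's argument \cite{Ku}. Bounding a tail by showing that the head nearly exhausts the norm is the classical way to handle $\ell^1$-sums; it is applied to free spaces over uniformly discrete spaces in \cite[Section 3]{BLP}. The norm $\|\cdot\|_w$ is a weighted form of the familiar dual bounded Lipschitz norm. Finally, Section \ref{sec:Schur} imitates the textbook Baire category proof of Schur's theorem for $\ell^1$.

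\section{Preliminaries and Notation}
Throughout, $(X,d)$ is a metric space with basepoint $0$, and $|x| := d(x,0)$. Operators are bounded and linear. We need only the following basic facts about free spaces, all found in \cite{W}.
\begin{itemize}
\item Up to isometry, $\LF{X}$ does not depend on the basepoint.
\item The dual of $\LF{X}$ is $\Lip{X}$, and on its unit ball weak* convergence is pointwise convergence.
\item For $0 \in A \sbs X$, the space $\LF{A}$ is isometrically the closed span of $\{\delta_x\}_{x \in A}$ in $\LF{X}$.
\end{itemize}
The letter $F$ always denotes a finite subset of $X$ containing $0$. Limits in $F$ are taken along the net of these sets, ordered by inclusion. We freely use that finite maxima and minima of $1$-Lipschitz functions are $1$-Lipschitz.

For $u: X \to [0,\infty)$ with $u(0)=0$ and for $v \in \LF{X}$, put
\[
\boldsymbol{\Lambda(u)} := \{f: X \to \R : f \text{ is $1$-Lipschitz},\ |f| \leq u\},
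\qquad
\boldsymbol{\|v\|_u} := \sup_{f \in \Lambda(u)} v(f).
\]
Since $\Lambda(u)$ is a symmetric subset of the unit ball of $\Lip{X}$, this defines a seminorm with $\|v\|_u \leq \|v\|$.

\section{Cutoff Operators} \label{sec:cutoff}
We first prove the inequality from the introduction, and then explain how to iterate the associated cutoffs.

\begin{definition} \label{def:cutoff}
Given $\theta \in (0,\frac14]$ and $F$, define
\begin{align*}
w(x) &:= \theta|x|, & h_F(x) &:= \max_{p \in F}\,\bigl(w(p)-d(x,p)\bigr), \\
a_F &:= \max(h_F,0), & b_F &:= \min\bigl(w,\max(-h_F,0)\bigr),
\end{align*}
and $\boldsymbol{E_{F,\theta}} := \{x \in X: d(x,F) \leq 3\theta|x|\}$.
\end{definition}

All four functions are $1$-Lipschitz, and $h_F \leq w$ with equality on $F$. Hence $0 \leq a_F, b_F \leq w$, and on $F$ we have $a_F = w$ and $b_F = 0$. The set $E_{F,\theta}$ is closed and contains $0$. It is bounded, because its points satisfy $|x| \leq \max_{p \in F}|p| + \frac34|x|$.

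\begin{prop} \label{prop:cutoff}
Fix $\theta \in (0,\frac14]$. The following hold for all $F$ and all $v \in \LF{X}$.
\begin{enumerate}
\item[(a)] $\Lambda(a_F)+\Lambda(b_F) \sbs \Lambda(w)$. Consequently, $\|v\|_{a_F}+\|v\|_{b_F} \leq \|v\|_w$.
\item[(b)] Each member of $\Lambda(w)$ agrees on $F$ with a member of $\Lambda(a_F)$. Consequently, $\lim_F \|v\|_{a_F} = \|v\|_w$.
\item[(c)] There is an operator $T_{F,\theta}$ on $\LF{X}$, independent of $v$, that sends each $\delta_x$ to a multiple of itself, annihilates $\delta_x$ for $x \notin E_{F,\theta}$, and satisfies
\[
\|v-T_{F,\theta}v\| \leq 3\theta^{-1}\|v\|_{b_F}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We drop the subscript $F$ from $h_F,a_F,b_F$.

(a) Let $f \in \Lambda(a)$ and $g \in \Lambda(b)$. Then $f+g$ equals $f$ on $\{h \geq 0\}$ and $g$ on $\{h<0\}$. So $|f+g| \leq w$, and the Lipschitz condition needs checking only when $h(x) \geq 0 > h(y)$. In that case
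\[
|f(x)-g(y)| \leq a(x)+b(y) \leq h(x)-h(y) \leq d(x,y).
\]

(b) If $f \in \Lambda(w)$, then $\max(-a,\min(a,f))$ lies in $\Lambda(a)$ and equals $f$ on $F$. Thus $\|\cdot\|_a$ and $\|\cdot\|_w$ agree on $\LF{F}$. Their values at $v$ therefore differ by at most $2\operatorname{dist}(v,\LF{F})$, which tends to $0$.

(c) Put $\psi(x) := b(x)/w(x)$ for $x \neq 0$ and $\psi(0) := 0$. Then $0 \leq \psi \leq 1$ and $\psi w = b$, so for all $x,y \in X$,
\[
w(y)|\psi(x)-\psi(y)| = \bigl|\psi(x)\bigl(w(y)-w(x)\bigr)+b(x)-b(y)\bigr| \leq 2d(x,y).
\]
Take $f$ in the unit ball of $\Lip{X}$ and set $g := \theta f \in \Lambda(w)$. Then $|\psi g| \leq b$ and
\[
|(\psi g)(x)-(\psi g)(y)| \leq |g(x)-g(y)| + w(y)|\psi(x)-\psi(y)| \leq 3d(x,y).
\]
Hence $\frac{\theta}{3}\psi f \in \Lambda(b)$. The formula $(Sv)(f) := v(\psi f)$ thus defines an operator $S: \LF{X} \to \Lip{X}^*$ with $\|Sv\| \leq 3\theta^{-1}\|v\|_b$. It takes values in $\LF{X}$ because $S\delta_x = \psi(x)\delta_x$. Let $T_{F,\theta} := \Id-S$.

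If $x \notin E_{F,\theta}$, then every $p \in F$ has $d(x,p) > 3w(x)$. Since $w$ is $\frac14$-Lipschitz,
\[
w(p)-d(x,p) \leq w(x)-\tfrac34 d(x,p) \leq -w(x).
\]
So $h(x) \leq -w(x)$, which gives $\psi(x)=1$ and $T_{F,\theta}\delta_x = 0$.
\end{proof}

\begin{theorem} \label{thm:localize}
Suppose $X$ is complete and locally-$\I$. Let $\sigma$ be a seminorm on the space of operators on $\LF{X}$ such that $\sigma(ST) \leq \|S\|\sigma(T)$ for all $S,T$, and
\begin{equation} \label{eq:small}
\inf_F \sigma(\Id-T_{F,\theta}) = 0 \quad \text{for every } \theta \in (0,\tfrac14].
\end{equation}
Then for every $\eps>0$ there are a set $A \in \I$ containing $0$ and an operator $P: \LF{X} \to \LF{A}$ with $\sigma(\Id-P) < \eps$.
\end{theorem}

\begin{proof}
Set $\theta_k := 4^{-k}$ and $P_0 := \Id$. For $k \geq 1$ let $P_k := P_{k-1}T_{F_k,\theta_k}$, where $F_k$ is chosen by \eqref{eq:small} so that
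\begin{equation} \label{eq:steps}
\sigma(P_{k-1}-P_k) \leq \|P_{k-1}\|\,\sigma(\Id-T_{F_k,\theta_k}) < 2^{-k}\eps.
\end{equation}
Then $\sigma(\Id-P_k)<\eps$. By Proposition \ref{prop:cutoff}(c), $P_k$ maps into $\LF{X_k}$, where $X_k := \bigcap_{j=1}^k E_{F_j,\theta_j}$. It remains to see that some $X_k$ belongs to $\I$.

The closed sets $X_k$ decrease, and $X_k$ is covered by finitely many balls of radius $3\theta_k\sup_{x \in X_1}|x|$. These radii tend to $0$ because $X_1$ is bounded. By completeness, $K := \bigcap_k X_k$ is compact. Moreover, every open $U \supseteq K$ contains some $X_k$. Otherwise, points $x_k \in X_k \setminus U$ would form a totally bounded sequence, which would have a cluster point in $K \setminus U$. Now cover $K$ by the interiors of finitely many balls from $\I$. Some $X_k$ is a closed subset of the union of these balls, so it belongs to $\I$.
\end{proof}

For each of the three seminorms $\sigma$ used below, the inequality $\sigma(ST) \leq \|S\|\sigma(T)$ is immediate. Only \eqref{eq:small} needs an argument.

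\section{The Schur Property} \label{sec:Schur}
For weakly null sequences, \eqref{eq:small} comes from Baire's theorem.

\begin{theorem} \label{thm:Schur}
Suppose $X$ is complete and locally-$\I$, and $\LF{A}$ has the Schur property for each $A \in \I$. Then $\LF{X}$ has the Schur property.
\end{theorem}

\begin{proof}
Let $(v_n)$ be weakly null in $\LF{X}$ and put $\sigma(T) := \limsup_n \|Tv_n\|$. Fix $\theta$ and $\eps>0$. The weak*-compact set $\Lambda(w)$ is the union of the weak*-closed sets
\[
C_m := \{f \in \Lambda(w): |v_n(f)| \leq \eps \text{ for all } n \geq m\},
\]
so some $C_m$ has an interior point $f_0$ relative to $\Lambda(w)$. Choose $F$ such that $C_m$ contains every member of $\Lambda(w)$ that agrees with $f_0$ on $F$. By Proposition \ref{prop:cutoff}(b), some $f \in \Lambda(a_F)$ agrees with $f_0$ on $F$. Each $g \in \Lambda(b_F)$ vanishes on $F$, so $f \pm g \in C_m$ by (a). Subtracting gives $|v_n(g)| \leq \eps$ for $n \geq m$. By (c), $\sigma(\Id-T_{F,\theta}) \leq 3\eps/\theta$, which proves \eqref{eq:small}.

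Given $\eps>0$, take $A$ and $P$ from Theorem \ref{thm:localize}. The sequence $(Pv_n)$ is weakly null in $\LF{A}$, hence norm null. Therefore $\limsup_n\|v_n\| = \sigma(\Id-P)<\eps$.
\end{proof}

\section{The Approximation Property}
For compact sets, \eqref{eq:small} comes from pointwise convergence of the cutoffs.

\begin{theorem} \label{thm:AP}
Suppose $X$ is complete and locally-$\I$, and each $A \in \I$ lies in a closed set $B \sbs X$ for which $\LF{B}$ has the AP. Then $\LF{X}$ has the AP.
\end{theorem}

\begin{proof}
Let $C \sbs \LF{X}$ be nonempty and compact, and put $\sigma(T) := \sup_{v \in C}\|Tv\|$. By Proposition \ref{prop:cutoff},
\[
\|v-T_{F,\theta}v\| \leq 3\theta^{-1}\bigl(\|v\|_w-\|v\|_{a_F}\bigr).
\]
For fixed $\theta$, the operators $\Id-T_{F,\theta}$ are thus uniformly bounded and tend to $0$ pointwise, hence uniformly on $C$. This gives \eqref{eq:small}.

Given $\eps>0$, take $A$ and $P$ from Theorem \ref{thm:localize}, and $B \supseteq A$ from the hypothesis. Some finite rank operator $Q$ on $\LF{B}$ is within $\eps$ of the identity on the compact set $P(C)$. Then $QP$ has finite rank and is within $2\eps$ of the identity on $C$.
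\end{proof}

\section{The Radon-Nikod\'ym Property}
We state two lemmas about lengths, deduce the theorems, and then prove the lemmas.

\begin{definition}
For a map $\gamma$ from $[0,1]$ to a Banach space, the \textbf{length} $\len(\gamma)$ is the supremum of $\sum_{i=1}^m\|\gamma(t_i)-\gamma(t_{i-1})\|$ over all partitions $0=t_0<\dots<t_m=1$.
\end{definition}

\begin{lemma} \label{lem:length}
If $\gamma: [0,1] \to \LF{X}$ is Lipschitz and $\theta \in (0,\frac14]$, then $\inf_F \len(\gamma-T_{F,\theta}\gamma) = 0$.
\end{lemma}

The second lemma is a standard fact of real analysis.

\begin{lemma} \label{lem:closed}
Let $\gamma,\gamma_1,\gamma_2,\dots$ map $[0,1]$ into a Banach space. If each $\gamma_k$ is differentiable almost everywhere and $\len(\gamma-\gamma_k) \to 0$, then $\gamma$ is differentiable almost everywhere.
\end{lemma}

\subsection{Proof of Theorems \ref{thm:local} and \ref{thm:RNP}} \label{ss:proof}

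\begin{theorem} \label{thm:local}
Suppose $X$ is complete and locally-$\I$, and $\LF{A}$ has the RNP for each $A \in \I$. Then $\LF{X}$ has the RNP.
\end{theorem}

\begin{proof}
Let $\gamma: [0,1] \to \LF{X}$ be Lipschitz. By Lemma \ref{lem:length}, the seminorm $\sigma(T) := \len(T\gamma)$ satisfies \eqref{eq:small}. For each $\eps>0$, Theorem \ref{thm:localize} then gives $A \in \I$ and a Lipschitz curve $P\gamma$ in $\LF{A}$ with $\len(\gamma-P\gamma)<\eps$. These curves are differentiable almost everywhere, and by Lemma \ref{lem:closed} so is $\gamma$.
\end{proof}

\begin{theorem} \label{thm:RNP}
If $X$ is complete and discrete, and in particular if $X$ is $n$-discrete for some $n$, then $\LF{X}$ has the RNP.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:local} to the ideal of finite sets, whose free spaces are finite-dimensional. To see that an $n$-discrete space is complete and discrete, note that its Cauchy sequences are eventually constant. This follows by induction on $n$, since for any $r>0$ a Cauchy sequence eventually stays in one ball of radius $r$.
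\end{proof}

\subsection{Proof of the Lemmas} \label{ss:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:length}]
For a partition $\pi = (t_i)$ and $u \in \{w,a_F,b_F\}$, write
\[
V_u(\pi) := \sum_i \|\gamma(t_i)-\gamma(t_{i-1})\|_u.
\]
Refining $\pi$ does not decrease this sum. Let $L := \sup_\pi V_w(\pi) \leq \len(\gamma) < \infty$. Given $\eps>0$, pick $\pi_0$ with $V_w(\pi_0)>L-\eps$. Proposition \ref{prop:cutoff}(b), applied to the finitely many increments along $\pi_0$, gives $F$ with $V_{a_F}(\pi_0)>L-\eps$. Now let $\pi$ be any partition, and let $\pi'$ refine both $\pi$ and $\pi_0$. By (a),
\[
V_{b_F}(\pi) \leq V_{b_F}(\pi') \leq V_w(\pi')-V_{a_F}(\pi') \leq L-V_{a_F}(\pi_0) < \eps.
\]
By (c), $\len(\gamma-T_{F,\theta}\gamma) \leq 3\eps/\theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:closed}]
We may assume that every $\gamma-\gamma_k$ has finite length. Let $s_k(t)$ be the length of its restriction to $[0,t]$. Being nondecreasing, $s_k$ is differentiable almost everywhere, and $\int_0^1 s_k' \leq s_k(1) \to 0$. Hence, at almost every $t \in (0,1)$, all the $\gamma_k$ and $s_k$ are differentiable and $\inf_k s_k'(t)=0$. The increments of $\gamma-\gamma_k$ are bounded in norm by those of $s_k$, so at such a point
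\[
\limsup_{r \to 0}\left\|\frac{\gamma(t+r)-\gamma(t)}{r}-\gamma_k'(t)\right\| \leq s_k'(t) \quad \text{for all } k.
\]
The difference quotients of $\gamma$ at $t$ are therefore Cauchy as $r \to 0$.
\end{proof}

\subsection{Reduction to Compact Sets} \label{ss:compact}
Nothing above depends on this subsection. We include it to show that the stronger theorem of \cite{AGPP} results from letting the iteration run forever.

\begin{theorem}[\cite{AGPP}, Section 4]
If $X$ is complete and $\LF{K}$ has the RNP for each compact $K \sbs X$, then $\LF{X}$ has the RNP.
\end{theorem}

\begin{proof}
Let $\gamma: [0,1] \to \LF{X}$ be Lipschitz, translated so that $\gamma(0)=0$, and let $\eps>0$. With $\sigma(T) := \len(T\gamma)$, build $P_k$, $X_k$, and $K$ as in the proof of Theorem \ref{thm:localize}; the ideal played no role in their construction. By \eqref{eq:steps}, the Lipschitz curves $P_k\gamma$ converge, uniformly and in length, to a curve $\eta$ with $\len(\gamma-\eta) \leq \eps$. As a limit in length of Lipschitz curves, $\eta$ is absolutely continuous. Suppose $f \in \Lip{X}$ vanishes on $K$. For $r>0$, the function $f_r := f-\max(-r,\min(r,f))$ vanishes on a neighborhood of $K$, hence on $X_k$ for large $k$, and so it annihilates every $\eta(t)$. Since $f_r \to f$ weak* as $r \to 0$, so does $f$. By Hahn-Banach, $\eta$ takes values in $\LF{K}$. Absolutely continuous curves in a space with the RNP are differentiable almost everywhere (\cite[Theorem 5.21]{BL}), so Lemma \ref{lem:closed} finishes the proof.
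\end{proof}

\section{An Open Question}
The cutoffs above act on $\LF{X}$ and have no evident counterpart in other Banach spaces containing $X$. Theorem \ref{thm:local} therefore does not settle the first question of \cite{G}, to which we do not know the answer.

\begin{question}
Suppose each point of a complete metric space $X$ has a neighborhood that biLipschitz embeds into a Banach space with the RNP. Does $X$ admit such an embedding?
\end{question}

\end{document}
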